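# Principal nilpotent pairs and the $n!$ theorem for Weyl groups

Claude

*Autonomous unpublished manuscript*

## Introduction

The principal nilpotent pairs of V. Ginzburg [Gi00] are meant to do for a semisimple Lie algebra $\mathfrak g$ what Young diagrams do for $\mathfrak{sl}_n$. D. Panyushev [Pa00] showed that every nilpotent pair $\mathbf e=(e_1,e_2)$ has a characteristic $\mathbf h=(h_1,h_2)$, unique up to conjugacy, and described the characteristics of principal pairs. In the principal case, $\mathfrak h=\mathfrak z_{\mathfrak g}(\mathbf h)$ is a Cartan subalgebra, and $\mathbf h$ gives rise to Ginzburg's polynomial
$$\Delta_{\mathbf e}=\sum_{w\in W}\operatorname{sgn}(w)\,(wh_1)^{d_1}\otimes (wh_2)^{d_2}$$
on $\mathfrak h^*\times\mathfrak h^*$. Here $d_1$ and $d_2$ are the numbers of positive roots of $\mathfrak z_{\mathfrak g}(h_2)$ and $\mathfrak z_{\mathfrak g}(h_1)$, respectively. We say that $\mathbf e$ has the *$n!$ property* if the partial derivatives of $\Delta_{\mathbf e}$ of all orders span a space of dimension $|W|$.

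For $\mathfrak{sl}_n$, the polynomial $\Delta_{\mathbf e}$ is the Garsia–Haiman determinant [GH93], and the $n!$ property is M. Haiman's theorem [Ha01]. A second proof was recently given by S. Griffeth [Gr26]. The problem of extending this theorem to other Weyl groups has accompanied nilpotent pairs from the start, and S. Kumar and J. F. Thomsen [KT03] proposed a conjecture to that end. Outside type $\mathbf A$, the property is classical for the trivial pairs, that is, those with a zero member. It was known to fail for a pair in $\mathfrak{sp}_6$ [Ha03, 7.2.1] and for a pair in $\mathbf E_7$, see [Gi12, 1.7]. We know of no earlier non-trivial example where it holds.

We decide the question for every principal pair.

**Main Theorem.** *A non-trivial principal nilpotent pair in a simple Lie algebra $\mathfrak g$ has the $n!$ property if and only if, up to interchanging $e_1$ and $e_2$, one of the following holds:*

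1. *$\mathfrak g=\mathfrak{sl}_n$;*
2. *$\mathfrak g=\mathfrak{so}_{2n}$, and $e_1,e_2$ have Jordan types $(2k+1,1^{2l+1})$, $(2l+1,1^{2k+1})$ with $k+l=n-1$;*
3. *$\mathfrak g=\mathfrak{so}_{2n}$, and $e_1$ has Jordan type $(n,n)$;*
4. *$\mathfrak g=\mathbf E_6$, and $e_1,e_2$ are of types $\mathbf D_5$, $2\mathbf A_1$;*
5. *$\mathfrak g=\mathbf E_7$, and $e_1,e_2$ are of types $\mathbf E_6$, $(3\mathbf A_1)''$.*

*In these cases the derivatives of $\Delta_{\mathbf e}$ afford the regular representation of $W$.*

Thus there are two infinite series of $n!$ theorems in type $\mathbf D$, and two exceptional ones, with dimensions $51\,840$ and $2\,903\,040$. In cases 3–5, $h_2$ is a minuscule coweight. By [Gi12, 1.7.4], the theorem also tells at which points $(\mathbf e,0)$ the isospectral commuting variety is normal.

In section 1, the $n!$ property is restated as the cyclicity of a module $R$ of dimension $|W|$. In section 2, we use Hodge modules to bound the generators of $R$ in terms of the nilpotent orbits lying above $G{\cdot}e_1$. In the minuscule cases this leaves only a few representations of $W$ to examine. Cases 2–5 are proved in section 3, and all other pairs outside type $\mathbf A$ are excluded in section 4. Finally, section 5 shows that the Kumar–Thomsen conjecture is false, already for $\mathfrak{sl}_6$.

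We work over $\mathbb C$, and $G$ is the adjoint group of $\mathfrak g$. For nilpotent orbits, their component groups, Spaltenstein duality and characters of Weyl groups, we refer to [Ca85, ch. 13].

## 1 The algebra attached to a characteristic

A commuting pair $\mathbf e$ is a *principal nilpotent pair* if $\dim\mathfrak z_{\mathfrak g}(\mathbf e)=\operatorname{rk}\mathfrak g$ and $(t_1e_1,t_2e_2)\in G{\cdot}\mathbf e$ for all $t_1,t_2\in\mathbb C^*$. Its characteristic consists of commuting semisimple elements with $[h_i,e_j]=\delta_{ij}e_j$. Put $\mathfrak l_i=\mathfrak z_{\mathfrak g}(h_i)$. Then $e_1$ is regular in $\mathfrak l_2$, $e_2$ is regular in $\mathfrak l_1$, and $G{\cdot}e_i$ is the Richardson orbit attached to $\mathfrak l_i$; see [Gi00, §§1, 3] and [Pa00, §4].

Let $W_i$ be the stabilizer of $h_i$ in $W$, and $C_i$ its coinvariant algebra. Put $\mathfrak c_i=\mathfrak h^{W_i}$, and let $\pi_i$ be the product of the positive roots of $\mathfrak l_i$. Thus $\deg\pi_2=d_1$ and $\deg\pi_1=d_2$. This section uses only the equality $W_1\cap W_2=\{1\}$, and it applies to $\mathfrak{gl}_n$ as well.

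Write $(x,y)$ for a point of $\mathfrak h\times\mathfrak h$, and put $S=\mathbb C[\mathfrak h\times\mathfrak h]$. Let $F$ be the algebra of functions on the orbit $W{\cdot}\mathbf h$. Let $F_{p,*}$ (resp. $F_{*,q}$) consist of the restrictions of polynomials of degree $\le p$ in $x$ (resp. $\le q$ in $y$). Following [Ha03, 4.1] and [Gi12, 1.7], put
$$F_{p,q}=F_{p,*}\cap F_{*,q},\qquad R_{p,q}=F_{p,q}/(F_{p-1,q}+F_{p,q-1}),\qquad R=\bigoplus_{p,q\ge0}R_{p,q}.$$
Restriction gives a homomorphism of bigraded $W$-algebras $\rho:S\to R$. It kills every bihomogeneous polynomial of positive degree that is constant on $W{\cdot}\mathbf h$. Set $\tau(f)=\sum_w\operatorname{sgn}(w)f(w\mathbf h)$.

**1.1 Lemma.**

1. *Graded by the first degree, $R\simeq\operatorname{Ind}_{W_2}^WC_2$. Graded by the second, $R\simeq\operatorname{Ind}_{W_1}^WC_1$. In particular, $R$ is the regular representation, and $R_{0,*}:=\bigoplus_qR_{0,q}\simeq\operatorname{Ind}_{W_2}^W1$.*
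2. *The form $\tau(fg)$ induces perfect pairings $R_{p,q}\times R_{d_1-p,d_2-q}\to\mathbb C$.*

*Proof.* 1. The fibres of $W{\cdot}\mathbf h\to W{\cdot}h_2$ are translates of the regular orbit $W_2{\cdot}h_1$, and their indicator functions are polynomials in $y$. Hence $f\in F_{p,*}$ if and only if $f$ is given on each fibre by a polynomial of degree $\le p$ in $x$. The graded algebra associated with the functions on a regular $W_2$-orbit is $C_2$. It remains to note that $\bigoplus_qR_{p,q}$ is the graded space associated with the second filtration on $F_{p,*}/F_{p-1,*}$.

2. Poincaré duality in $C_2$, applied to each fibre, gives $F_{d_1-p,*}^\perp=F_{p-1,*}$. Likewise $F_{*,d_2-q}^\perp=F_{*,q-1}$. So the pairing is well defined. If $f\in F_{p,q}$ is orthogonal to $F_{d_1-p,d_2-q}$, then $f=f'+f''$ with $f'\in F_{p-1,*}$ and $f''\in F_{*,q-1}$. It follows that $f'\in F_{p-1,q}$ and $f''\in F_{p,q-1}$. $\square$

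**1.2 Proposition.** *The derivatives of $\Delta_{\mathbf e}$ span a space of dimension at most $|W|$, and $\ker\rho$ annihilates $\Delta_{\mathbf e}$. The following are equivalent:*

(i) *$\mathbf e$ has the $n!$ property;*

(ii) *$\rho$ is onto;*

(iii) *for all $p,q$, each element of $F_{p,q}$ is the restriction of a polynomial of bidegree $\le(p,q)$.*

*If they hold, the derivatives afford the regular representation.*

*Proof.* The dimension in question is the rank of the form $(f,g)\mapsto\big((fg)(\partial)\Delta_{\mathbf e}\big)(0)$ on $S$. For $f$ of bidegree $(d_1,d_2)$, we have $f(\partial)\Delta_{\mathbf e}=d_1!\,d_2!\,\tau(f)$. So this form is a non-zero multiple of the pull-back under $\rho$ of the non-degenerate form of 1.1(2). This gives the first assertion and (i)$\Leftrightarrow$(ii). If $\rho$ is onto, it also identifies the space of derivatives with $R\otimes\operatorname{sgn}$. The equivalence of (ii) and (iii) follows by induction on $p+q$. $\square$

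A *covariant* of type $U$ is a $W$-equivariant polynomial map from $\mathfrak h\times\mathfrak h$ to a $W$-module $U$, that is, an element of $(S\otimes U)^W$.

**1.3 Lemma.** *Let $\dim U=N$, and suppose that the $(-1)$-eigenspace in $U$ of every reflection has the same dimension $\nu$.*

1. *The bidegrees of a bihomogeneous basis of $(R\otimes U)^W$ add up to $(\nu d_1,\nu d_2)$.*
2. *Let $\varphi_1,\dots,\varphi_N$ be bihomogeneous covariants whose bidegrees have this sum. Then*
$$\det(\varphi_1,\dots,\varphi_N)=c\,\pi_2(x)^\nu\pi_1(y)^\nu\quad\text{on }\ \mathfrak c_1\times\mathfrak h$$
*for a constant $c$. The $\rho(\varphi_i)$ form a basis of $(R\otimes U)^W$ if and only if $c\ne0$.*

*Proof.* 1. By 1.1 and Frobenius reciprocity, the first degrees are those of $(C_2\otimes U)^{W_2}$. Their sum is $\nu d_1$, as one sees by differentiating Molien's formula at $1$. The second degrees are treated in the same way.

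2. Call the determinant $D$. For $y\in\mathfrak c_2$, the maps $\varphi_i(\cdot,y)$ are $W_2$-equivariant, so $D(\cdot,y)$ is divisible by $\pi_2^\nu$. Comparing degrees, $D=\pi_2(x)^\nu D'(y)$ on $\mathfrak h\times\mathfrak c_2$. Similarly, $D=D''(x)\pi_1(y)^\nu$ on $\mathfrak c_1\times\mathfrak h$. Since $\pi_1(h_2)\neq0$, the formula follows.

As $\pi_2(h_1)\ne0$ too, we have $c\ne0$ if and only if the $\varphi_i(\mathbf h)$ are independent. This means that the $\varphi_i$ restrict to a basis of $(F\otimes U)^W$. By part 1, such a basis has the least possible sum of degrees for each of the two filtrations. It is therefore adapted to both, and yields a basis of $(R\otimes U)^W$. Conversely, lifts of a basis of $(R\otimes U)^W$ span $(F\otimes U)^W$. $\square$

## 2 Generators and the Springer correspondence

Write the Springer correspondence as $\chi\mapsto(\mathcal O_\chi,\mathcal L_\chi)$, normalized so that the trivial representation corresponds to the regular orbit. The reflection representation then corresponds to the subregular orbit.

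Let $\mathfrak x\subset S$ be the ideal generated by the linear functions of $x$, and let $n_\chi$ be the multiplicity of $\chi$ in $R/\mathfrak xR$. Part 1 of the next theorem follows the idea of I. Gordon's proof of Macdonald positivity [Go12].

**2.1 Theorem.**

1. *If $n_\chi\ne0$, then $e_1\in\overline{\mathcal O}_\chi$.*
2. *Suppose $\mathcal L_\chi$ is trivial. If $\mathcal O_\chi=G{\cdot}e_1$, or if $\overline{\mathcal O}_\chi$ is normal and contains $G{\cdot}e_1$ in codimension $2$, then $n_\chi\le1$.*

*Proof.* 1. Let $M$ be the direct image of the constant Hodge module under Grothendieck's map $\widetilde{\mathfrak g}\to\mathfrak g\times\mathfrak h$. This is the intersection complex of $\mathfrak g\times_{\mathfrak h/W}\mathfrak h$. Its underlying $\mathcal D$-module is the Harish-Chandra module [HK84].

Let $\mathfrak X\subset\mathfrak g^2\times\mathfrak h^2=T^*(\mathfrak g\times\mathfrak h)$ be the isospectral commuting variety. Its points are the $(a,b,x,y)$ such that $[a,b]=0$ and all $G$-invariants agree at $(a,b)$ and $(x,y)$. We use two theorems of Ginzburg.

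(a) For the Hodge filtration, $\operatorname{gr}M$ is $W$-equivariantly isomorphic to the structure sheaf of the normalization of $\mathfrak X$ [Gi12, 1.3.3 and §1.4].

(b) The direct image of this sheaf on $\mathfrak g^2$ has fibre $R$ at $\mathbf e$ [Gi12, 1.7.2].

The identification in (b) respects the action of $S$. Indeed, it comes from identifying the pull-back of the sheaf along $(t_1,t_2)\mapsto(e_1+t_1h_1,e_2+t_2h_2)$ with the Rees algebra of $F$. There a polynomial $f$ of bidegree $(p,q)$ becomes $t_1^pt_2^qf|_{W\cdot\mathbf h}$.

A point of $\mathfrak X$ with $b=0$ has $y=0$. Hence $\mathfrak g\times\{0\}$ is non-characteristic for $M$. The restriction $M^0$ of $M$ to $\mathfrak g\times\{0\}$ is therefore a Hodge module, and its Hodge filtration is the pulled-back one [Sa90, 2.25]. So $\operatorname{gr}M^0$ is the direct image on $\mathfrak g^2$ of $\operatorname{gr}M/\mathfrak x\operatorname{gr}M$, and its fibre at $\mathbf e$ is $R/\mathfrak xR$.

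By base change, $M^0$ is the Springer sheaf. Since $M$ is simple, its equivariant structure is unique up to a linear character of $W$. Thus $W$ acts on $M^0$ by the Springer action twisted by a linear character. For the pair $(e_{\rm reg},0)$, the algebra $R$ is the coinvariant algebra of $W$ and $R/\mathfrak xR$ is the trivial module. So there is no twist in our normalization. By [BM81],
$$M^0=\bigoplus_\chi\chi\otimes M_\chi ,$$
where the perverse sheaf underlying $M_\chi$ is $IC(\mathcal O_\chi,\mathcal L_\chi)$. Thus $n_\chi$ is the dimension of the fibre of $\operatorname{gr}M_\chi$ at $\mathbf e$. This sheaf is supported in $\overline{\mathcal O}_\chi\times\mathfrak g$, which proves part 1.

2. Here $M_\chi$ is a Tate twist of the intersection Hodge module of $\overline{\mathcal O}_\chi$. It suffices to show that $\operatorname{gr}M_\chi$ is a cyclic $\mathcal O_{T^*\mathfrak g}$-module over a neighbourhood of $e_1$. This is clear if $e_1\in\mathcal O_\chi$.

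In the other case, note that local cyclicity is unaffected by smooth pull-backs and by direct images under closed embeddings. We may therefore replace $\overline{\mathcal O}_\chi$ by its intersection $\Sigma$ with the Slodowy slice at $e_1$, embedded in any smooth variety. The normal variety $\overline{\mathcal O}_\chi$ has rational Gorenstein singularities [Pa91]. Hence $\Sigma$ is a Du Val singularity $\{f=0\}\subset\mathbb C^3$.

Since $\Sigma$ is a rational homology manifold, its intersection Hodge module is, up to a twist, $\mathcal O(*\Sigma)/\mathcal O$. For a quasihomogeneous isolated singularity in $\mathbb C^3$ with minimal exponent $\alpha_f$, the Hodge filtration of $\mathcal O(*\Sigma)$ is generated at level $\lfloor3-\alpha_f\rfloor-1$ [Sa09, Th. 0.7]. Here $1<\alpha_f\le3/2$, so the level is $0$. Moreover, $\alpha_f\ge1$ implies that the lowest Hodge piece is $\mathcal O f^{-1}$. Thus the class of $f^{-1}$ generates the graded module. $\square$

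**2.2 Corollary.** *Suppose that exactly $k+1$ nilpotent orbits contain $e_1$ in their closure, and that all of them have connected stabilizers in $G$. Suppose also that $\operatorname{Ind}_{W_2}^W1$ is a sum of $k+1$ non-isomorphic irreducible modules. Then these modules are the Springer representations of the $k+1$ orbits. If $\rho(S)$ maps onto their isotypic components in $R/\mathfrak xR$, then $\mathbf e$ has the $n!$ property.*

*Proof.* By 2.1(1), only the $k+1$ Springer representations can occur in $R/\mathfrak xR$. Since $R_{0,*}\simeq\operatorname{Ind}_{W_2}^W1$ embeds in this quotient, the first claim follows. Under the last hypothesis, $R=\rho(S)+\mathfrak xR$. Induction on the first degree gives $R=\rho(S)$. $\square$

## 3 Pairs with the $n!$ property

**(3.1) Diagrams.** In types $\mathbf B_n,\mathbf C_n,\mathbf D_n$, we regard a point of $\mathfrak h\times\mathfrak h$ as $n$ points $z_i=(x_i,y_i)$ of the plane. The eigenvalues of $\mathbf h$ in the tautological module form a centrally symmetric diagram $\Gamma$. It consists of the $\pm z_i$, together with $0$ in type $\mathbf B_n$. An $a\times b$ rectangle has $a$ columns and $b$ rows.

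The principal pairs were classified by A. Elashvili and D. Panyushev [EP01]. For a non-trivial pair in $\mathbf B_n$ or $\mathbf C_n$, the diagram is a rectangle with $a,b\ge2$. In $\mathbf D_n$, up to interchanging $e_1$ and $e_2$, it is one of the following:

(i) a *cross*, made of a row of $2k+1$ nodes and a column of $2l+1$ nodes, with the origin counted twice and $k,l\ge1$;

(ii) an $a\times b$ rectangle with $a,b\ge3$ odd and the origin counted twice;

(iii) an $a\times b$ rectangle with $a,b$ even;

(iv) a rectangle as in (iii) with its southwest and northeast corners removed;

(v) a rectangle as in (iii) with one node added at the left of the top row and one at the right of the bottom row.

Case 2 of the Main Theorem is (i). Case 3 consists of the diagrams with two rows.

**3.2 Theorem.** *The crosses have the $n!$ property.*

*Proof.* We use the ring that also underlies the case of hooks in type $\mathbf A$, cf. [ARR08]. Let $B$ be the quotient of $S$ by all $x_iy_i$, all squarefree monomials of degree $k+1$ in $x$, and all squarefree monomials of degree $l+1$ in $y$.

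This is the Stanley–Reisner ring of the complex of disjoint pairs $I,J\subset\{1,\dots,n\}$ with $|I|\le k$ and $|J|\le l$. As $k+l=n-1$, the complex is a Bier sphere of dimension $n-2$ [Ma03, 5.6]. So $B$ is Gorenstein, with Hilbert series $P(t)/(1-t)^{n-1}$, where $\deg P=n-1$ and $P(1)=n!/(k!\,l!)$ is the number of facets [St96, ch. II].

The first $k$ elementary symmetric functions of the $x_i^2$ and the first $l$ of the $y_i^2$ form a system of parameters of $B$. The quotient $\bar B$ by them is Artinian Gorenstein, and
$$\dim\bar B=\frac{n!}{k!\,l!}\cdot2^kk!\cdot2^ll!=|W|.$$
Its socle has degree $k(k+1)+l(l+1)=d_1+d_2$.

All the defining relations of $\bar B$ are constant on $W{\cdot}\mathbf h$, so they annihilate $\Delta_{\mathbf e}$. Furthermore, $\tau(x_1^2x_2^4\cdots x_k^{2k}\,y_{k+1}^2\cdots y_{k+l}^{2l})$ is a non-zero multiple of a product of two Vandermonde determinants, whence $\Delta_{\mathbf e}\ne0$. The surjection $\bar B\to S/\operatorname{Ann}\Delta_{\mathbf e}$ is thus non-zero on the socle, and so it is an isomorphism. $\square$

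**3.3 Theorem.** *The pairs in $\mathfrak{so}_{2n}$ whose diagram has two rows have the $n!$ property.*

*Proof.* Put $m=\lfloor n/2\rfloor$. After applying an automorphism of $\mathfrak g$, we may assume that $\mathbf h$ is given by $z_i=(u_i,\frac12)$, where the $u_i$ are distinct and $u_{2s}=-u_{2s-1}$ for $s\le m$. Then $W_2=S_n$, and $W_1\simeq(\mathbb Z/2)^m$ is generated by the reflections in the roots $\varepsilon_{2s-1}+\varepsilon_{2s}$. Thus $d_1=\binom n2$ and $d_2=m$. In parts 1–4 we assume $n=2m+1$.

1. The orbits whose closure contains $e_1$ have Jordan types $(2n-2j-1,2j+1)$, $0\le j\le m$. Their stabilizers in $G$ are connected.

Let $U_j$ be the $W$-module with basis $\{v_I\}_{|I|=j}$, where $v_I$ transforms as $x_I=\prod_{i\in I}x_i$. The modules $U_0,\dots,U_m$ are irreducible and non-isomorphic, and their sum is $\operatorname{Ind}_{S_n}^W1$. By 2.2, it suffices to find covariants of type $U_j$ as in 1.3(2), with $c\ne0$, for $1\le j\le m$. Here $\nu=\binom{n-2}{j-1}$.

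2. We start from type $\mathbf A$. Let $S_{2m}$ permute $2m$ points $(\xi_i,\eta_i)$, and consider the $m\times2$ rectangle whose columns are $\{2s-1,2s\}$. For it, $(d_1,d_2)=(m(m-1),m)$, and $\rho$ is onto by Haiman's theorem.

Let $V_j$ be the space of functions on the $j$-subsets of $\{1,\dots,2m\}$. The map $\rho$ kills the $\eta_i^2$ and the invariants of positive degree. Modulo these, every covariant of type $V_j$ has the form
$$I\mapsto f\big((\xi_i,\eta_i)_{i\in I}\big),$$
where $f$ is symmetric and of degree $\le1$ in each $\eta_i$. By 1.3, there is a set $\mathcal B_j$ of $\binom{2m}j$ such bihomogeneous polynomials $f$ with two properties:

- their bidegrees add up to $\binom{2m-2}{j-1}\big(m(m-1),\,m\big)$;
- they give a basis of $V_j$ at every point where the $m$ numbers $\xi_{2s-1}=\xi_{2s}$ are distinct and $\eta_{2s-1}\ne\eta_{2s}$ for all $s$.

3. Return to $\mathbf D_n$, and write $f(I)=f\big((x_i^2,y_i/x_i)_{i\in I}\big)$. Define
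$$\varphi_f=\sum_{|I|=j}x_I\,f(I)\,v_I\quad(f\in\mathcal B_j),\qquad \varphi'_g=\sum_{|I|=j}x_{I^c}\,g(I^c)\,v_I\quad(g\in\mathcal B_{n-j}).$$
These are $\binom nj$ polynomial covariants of type $U_j$. If $f$ has bidegree $(p,q)$, then $\varphi_f$ has bidegree $(j+2p-q,\,q)$. The same holds for $\varphi'_g$ with $n-j$ in place of $j$. We have
$$\tbinom{2m-2}{j-1}+\tbinom{2m-2}{n-j-1}=\nu,\qquad j\tbinom{2m}{j}=(n-j)\tbinom{2m}{n-j}=2m\nu .$$
So the second degrees add up to $\nu m=\nu d_2$. The first degrees add up to $\nu\big(4m+2m(m-1)-m\big)=\nu d_1$.

4. We show that these covariants are independent at the point
$$x=(a_1,-a_1,\dots,a_m,-a_m,0)\in\mathfrak c_1,\qquad y=(1,\dots,1),$$
where the $a_s^2$ are distinct and non-zero.

For a $(\mathbb Z/2)^m$-module $V$, let $V^{(q)}$ be the sum of the eigenspaces on which exactly $q$ of the generators act by $-1$. An equivariant polynomial map of degree $\le q$ on the reflection representation takes values in $\bigoplus_{q'\le q}V^{(q')}$. For a covariant of second degree $q$, call the component of its value in $V^{(q)}$ *leading*.

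The values of $\mathcal B_j$ at $(\xi_i,\eta_i)=(x_i^2,1/x_i)$, $i\le 2m$, form a basis of $V_j$. Their second degrees add up to $m\binom{2m-2}{j-1}=\sum_qq\dim V_j^{(q)}$. Hence their leading components form a basis as well. The same holds for $\mathcal B_{n-j}$.

Write $U_j=U'\oplus U''$, where $U'$ is spanned by the $v_I$ with $n\notin I$ and $U''$ by the others. Multiplication of the coordinates by $x_I$, respectively $x_{I^c}$, gives $W_1$-isomorphisms $V_j\simeq U'$ and $V_{n-j}\simeq U''$.

Let $f$ have second degree $q$. When $x_n=0$, the $U''$-component of $\varphi_f$ is divisible by $y_n$, so it has degree $<q$ in $y_1,\dots,y_{2m}$. The leading component of $\varphi_f$ therefore lies in $U'$, and it is the image of the leading component of $f$. In the same way, the leading component of $\varphi'_g$ lies in $U''$ and is the image of that of $g$. So the leading components form a basis of $U_j$, and the values are independent. This settles the case of odd $n$.

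5. Now let $n$ be arbitrary. A monomial $\theta=\prod x_i^{p_i}y_i^{q_i}$ of bidegree $(d_1,d_2)$ has $\tau(\theta)=0$ unless all $p_i+q_i$ have the same parity. If they do, $\tau(\theta)=2^{n-1-m}\det(u_j^{p_i})$. This is non-zero only if the $p_i$ are $0,\dots,n-1$ in some order, and then the $q_i$ are determined by their parities. Writing $\bar k\in\{0,1\}$ for the parity of $k$, we find that $\Delta_{\mathbf e}$ is proportional to
$$\Delta_n=\begin{cases}\det\big(x_i^ky_i^{\bar k}\big),&n\text{ odd},\\[2pt] \det\big(x_i^ky_i^{\bar k}\big)+\det\big(x_i^ky_i^{1-\bar k}\big),&n\text{ even},\end{cases}\qquad 1\le i\le n,\ \ 0\le k<n .$$

Let $n$ be even. Every monomial in $x_n,y_n$ occurring in $\Delta_n$ divides $x_n^{n-1}y_n$, and the coefficient of the latter is $\pm\Delta_{n-1}$. By the odd case, there are $|W(\mathbf D_{n-1})|$ polynomials $f_s$ in $z_1,\dots,z_{n-1}$ such that the $f_s(\partial)\Delta_{n-1}$ are independent. Comparing highest terms in $x_n,y_n$, we see that the polynomials
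$$\partial_{x_n}^p\partial_{y_n}^qf_s(\partial)\Delta_n,\qquad 0\le p<n,\quad 0\le q\le1,$$
are independent. Their number is $2n\,|W(\mathbf D_{n-1})|=|W|$. $\square$

The pair of type $(\mathbf D_5,2\mathbf A_1)$ in $\mathbf E_6$ is displayed in [Pa00, §4]. The pair of type $(\mathbf E_6,(3\mathbf A_1)'')$ consists of regular nilpotent elements of the two factors of $\mathbf F_4+\mathbf A_1\subset\mathbf E_7$.

**3.4 Theorem.** *Principal pairs of these two types have the $n!$ property.*

*Proof.* 1. Put $k=2$ for $\mathbf E_6$ and $k=3$ for $\mathbf E_7$, so that $W_1\simeq(\mathbb Z/2)^k$. The orbits whose closure contains $e_1$ form a chain $\mathcal O_0>\dots>\mathcal O_k=G{\cdot}e_1$, with steps of codimension $2$:
$$\mathbf E_6>\mathbf E_6(a_1)>\mathbf D_5,\qquad\qquad \mathbf E_7>\mathbf E_7(a_1)>\mathbf E_7(a_2)>\mathbf E_6 .$$
All their stabilizers in $G$ are connected. The module $\operatorname{Ind}_{W_2}^W1$ has constituents of dimensions $1,6,20$, respectively $1,7,27,21$. So 2.2 applies. Let $\chi_j$ correspond to $\mathcal O_j$.

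2. We claim that $R_{0,*}\subset\rho(S)$. Take a linear form $\ell$ vanishing on no coroot of $\mathfrak l_1$. For $j\le k$, the image of $\ell^j$ in $C_1$ is non-zero, hence $\rho(\ell(y)^j)\ne0$. Thus $\rho(S)\cap R_{0,*}$ has at least $k+1$ non-zero graded pieces. Since $R_{0,*}$ has only $k+1$ constituents, the claim follows.

Consequently, the condition in 2.2 holds for every $\chi_j$ with $n_{\chi_j}\le1$. This includes $\chi_0$. By 2.1(2), it also includes $\chi_k$ and $\chi_{k-1}$. Indeed, $\mathcal O_{k-1}$ is the Richardson orbit attached to $k-1$ pairwise orthogonal simple roots, so its closure is normal [Br94, Th. 4.1]. This completes the proof for $\mathbf E_6$.

3. For $\mathbf E_7$, only $\chi_1=\mathfrak h$ remains. Let $\beta_1,\beta_2,\beta_3$ be the positive roots of $\mathfrak l_1$, and identify $\mathfrak h$ with $\mathfrak h^*$ so that $(\beta_i,\beta_i)=2$. The roots orthogonal to the $\beta_i$ form a system $\mathbf D_4$ in $\mathfrak c_1$. Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the sets of weights of its three $8$-dimensional representations. The weights $\lambda$ of the $56$-dimensional $\mathfrak g$-module are $\mu\pm\frac12\beta_i$ with $\mu\in\Lambda_i$, and $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$.

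Consider the seven covariants
$$\sum_\lambda\lambda(x)^p\lambda\quad(p=1,5,7,11),\qquad y,\qquad\sum_\lambda\lambda(x)^p\lambda(y)\lambda\quad(p=4,8).$$
Their bidegrees add up to $(36,3)=(d_1,d_2)$. We evaluate them at $x\in\mathfrak c_1$ and $y=\beta_1+\beta_2+\beta_3$.

The first four lie in $\mathfrak c_1$. They are multiples of the gradients of the power sums of degrees $2,6,8,12$ over the $24$ short roots of $\mathbf F_4$. These power sums are basic invariants of $W(\mathbf F_4)$ [Me88], so the gradients are independent for generic $x$.

The other three are $\sum_i\beta_i$ and $\sum_i\big(\sum_{\mu\in\Lambda_i}\mu(x)^p\big)\beta_i$ for $p=4,8$. At $x=(4,2,2,2)$, the sets $\Lambda_i$ take the values $\pm(4,2,2,2)$, $\pm(5,1,1,1)$ and $\pm(3,3,3,1)$. In the basis $\beta_i$ we obtain the vectors
$$(1,1,1),\qquad2\,(304,\,628,\,244),\qquad2\,(66304,\,390628,\,19684),$$
which are independent. Hence all seven covariants are independent for generic $x\in\mathfrak c_1$, and 1.3 applies. $\square$

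## 4 Pairs without the $n!$ property

In the classical types, we exhibit functions that violate 1.2(iii). Recall that a function lies in $F_{p,*}$ as soon as it has degree $\le p$ in $x$ for each fixed $y$.

For $z=(x,y)\in\mathbb C^2$, put $\ell(z)=y$ if $y\ne0$, and $\ell(z)=x$ otherwise. Define $\ell'(z)$ in the same way with $x$ and $y$ interchanged. Both functions are odd and vanish only at $0$.

**4.1 Proposition.** *No non-trivial pair in $\mathbf B_n$ or $\mathbf C_n$ has the $n!$ property.*

*Proof.* On $W{\cdot}\mathbf h$, the functions $\prod_i\ell(z_i)$ and $\prod_i\ell'(z_i)$ are non-zero and proportional. They therefore lie in $F_{p,q}$, where $p=\#\{i\mid y_i=0\}$ and $q=\#\{i\mid x_i=0\}$. Some $z_i$ lies off the axes, so $p+q<n$. But these functions are odd in each $z_i$, and averaging shows that any polynomial representing them has degree at least $n$. $\square$

**4.2 Lemma.** *Let $\mathbf e$ be a pair in $\mathbf D_n$ with the $n!$ property, and let $k\in\{1,2\}$. Suppose $\psi\in F_{p,q}$ is invariant under the group $W(\mathbf D_{n-k})$ acting on $z_{k+1},\dots,z_n$, and $p+q<n-k$. Then $\psi$ is the restriction of a polynomial in $z_1,\dots,z_k$ of bidegree $\le(p,q)$.*

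*Proof.* Represent $\psi$ by a $W(\mathbf D_{n-k})$-invariant polynomial of bidegree $\le(p,q)$. Each of its monomials is either even in every $z_i$ with $i>k$, or odd in every such $z_i$. The latter would require degree $\ge n-k$. So the polynomial can be expressed through $z_1,\dots,z_k$ and the power sums $\sum_{i>k}\theta(z_i)$, where $\theta$ is a monomial of even degree. On $W{\cdot}\mathbf h$, such a power sum equals $\mathrm{const}-\sum_{i\le k}\theta(z_i)$. $\square$

**4.3 Theorem.** *If a non-trivial pair in $\mathbf D_n$ has the $n!$ property, then its diagram is a cross, or has two rows, or has two columns.*

*Proof.* For each of the remaining diagrams in 3.1, we contradict 4.2.

1. *Diagram* (ii). Here $2n=ab+1$. Let $\psi=\prod_{i>1}\ell(z_i)$. It is non-zero exactly where $z_1=0$, and it is proportional to $\prod_{i>1}\ell'(z_i)$.

Fix $y$. If $y_1\ne0$, then $\psi=0$. If $y_1=0$, then $\psi$ is a multiple of the product of the $(a-1)/2$ coordinates $x_i$ with $i>1$ and $y_i=0$. By symmetry, $\psi\in F_{(a-1)/2,\,(b-1)/2}$, and $(a+b-2)/2<n-1$. But $\psi$ is not a function of $z_1$: where $z_1=0$, changing the signs of $z_1$ and $z_2$ changes the sign of $\psi$.

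2. *Diagram* (iii) *with $a,b\ge4$.* Here $2n=ab$. Write $\Gamma=X\times Y$. Let $f,g$ be the monic polynomials with sets of simple roots $X,Y$; both are even. Put
$$\alpha=\frac{f(x_1)-f(x_2)}{x_1^2-x_2^2},\qquad\beta=\frac{g(y_1)-g(y_2)}{y_1^2-y_2^2}.$$
On $X^2$, the polynomial $\alpha$ vanishes exactly where $x_2\ne\pm x_1$.

Any polynomial of degree $\le a-2$ vanishing at these points is a multiple of $\alpha$. Indeed, subtract a multiple of $\alpha$ to remove the term $x_2^{a-2}$. For each $x_1\in X$, the difference has $a-2$ roots in $x_2$ and so is zero. Hence it vanishes identically. The same holds for $\beta$.

On $W{\cdot}\mathbf h$ we have $z_2\ne\pm z_1$, and all such pairs of nodes occur. Therefore
$$\psi:=\frac{x_2}{x_1}\,\alpha\beta=-\frac{y_2}{y_1}\,\alpha\beta\ \in F_{a-2,\,b-2}.$$
As $a+b-4<n-2$, Lemma 4.2 gives $\psi=P(z_1,z_2)$ with $P$ of bidegree $\le(a-2,b-2)$. If $x_2\ne\pm x_1$ in $X$, then $P$ vanishes for all $y_1,y_2\in Y$, hence for all $y_1,y_2$. So $P=\alpha\,Q(y_1,y_2)$. In the same way, $Q$ is a multiple of $\beta$. This is absurd, because $x_2/x_1$ takes both values $\pm1$ where $\alpha\beta\ne0$.

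3. *Diagram* (iv) *with $a,b\ge4$.* Here $2n=ab-2$, so $a+b-4<n-1$. Consider the functions $u$ on $\Gamma$ that have degree $\le a-2$ on each row and degree $\le b-2$ on each column. For them, $u(z_1)\in F_{a-2,\,b-2}$. They are defined by one linear condition for each full row and each full column. So they form a space of dimension at least
$$(ab-2)-(b-2)-(a-2)=(a-1)(b-1)+1 .$$
This exceeds the dimension of the space of polynomials in $z_1$ of bidegree $\le(a-2,b-2)$.

4. *Diagram* (v) *with $b\ge4$.* Here $2n=ab+2$, so $a<n-1$. Each row has at most $a+1$ nodes, whence $x_1^{a+1}\in F_{a,0}$. But $\Gamma$ has $a+2$ columns, so this function is not a polynomial of degree $\le a$ in $x_1$. $\square$

**4.4 Theorem.** *In the exceptional Lie algebras, the pairs of 3.4 are the only non-trivial pairs with the $n!$ property, up to interchanging $e_1$ and $e_2$.*

*Proof.* 1. By the facts recalled in section 1, the orbits $G{\cdot}e_1$ and $G{\cdot}e_2$ are special and Spaltenstein dual to each other, and each is regular in a Levi subalgebra. The tables of special orbits leave no possibility in $\mathbf G_2$, and the following ones in the other types. The number after the colon is $d=d_1+d_2$. We do not need to know which of these actually occur; for that, see the appendix to [Gi00].

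| $\mathfrak g$ | types of $e_1,e_2$ |
|---|---|
| $\mathbf F_4$ | $(B_3,\tilde A_2)$, $(C_3,A_2)$: 12 |
| $\mathbf E_6$ | $(D_5,2A_1)$: 22; $\ (D_4,2A_2)$: 18; $\ (A_4{+}A_1,A_2{+}2A_1)$, $(A_4,A_3)$: 16 |
| $\mathbf E_7$ | $(E_6,(3A_1)'')$: 39; $\ (D_5{+}A_1,2A_2)$, $(D_5,(A_3{+}A_1)'')$, $(A_6,A_2{+}3A_1)$, $(A_5'',D_4)$: 27; $\ (A_4{+}A_2,A_3{+}A_2{+}A_1)$: 23; $\ (A_4{+}A_1,A_4{+}A_1)$: 22 |
| $\mathbf E_8$ | $(E_6,D_4)$: 48; $\ (D_5,D_5)$: 40; $\ (D_5{+}A_2,A_4{+}A_2)$, $(A_6{+}A_1,A_4{+}A_2{+}A_1)$, $(A_6,D_4{+}A_2)$: 36 |

Assume that $\rho$ is onto.

2. For $\mathbf F_4$, let $U$ be the reflection representation of the quotient $S_3\times S_3$ of $W$. Then $\dim U=4$ and $\nu=1$. The element $-1\in W$ acts trivially on $U$, and the constituents of $\mathfrak h\otimes\mathfrak h$ have dimensions $1,6,9$. So every non-zero homogeneous covariant of type $U$ has degree at least $4$. Now 1.3(1) gives $d\ge16$, a contradiction.

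3. For $\mathbf E_r$ with $r=6,7,8$, put $\kappa=4,5,7$, respectively. We claim that all $W$-invariants in $\mathfrak h^{\otimes s}$ with $s\le\kappa$ are $O(\mathfrak h)$-invariant. Indeed, $\mathfrak h^{\otimes2}$ is the sum of three non-isomorphic irreducible modules, none of which is $\mathfrak h$. This settles $s\le4$. Odd $s$ is excluded for $r=7,8$ because $-1\in W$. Finally, for $\mathbf E_8$ we have $\mathfrak h^{\otimes3}=3\cdot\mathbf 8+\mathbf{56}+\mathbf{112}+2\cdot\mathbf{160}$, as for $O_8$, which settles $s=6$.

Hence a covariant of type $\mathfrak h$ and degree $<\kappa$ is a combination of $x$ and $y$ with invariant coefficients. The bidegrees of $(R\otimes\mathfrak h)^W$ are therefore $(1,0)$, $(0,1)$, and $r-2$ pairs $(p,q)$ with $p+q\ge\kappa$. By 1.1, the first entries of these $r$ pairs are the exponents of $W_2$, completed by zeros. The second entries are those of $W_1$.

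It follows that $d\ge2+(r-2)\kappa$, which is $18$, $27$, $44$ in the three types. Equality forces $p+q=\kappa$ for all $r-2$ pairs. This rules out $(D_4,2A_2)$ and the first three cases with $d=27$, since each has an exponent greater than $\kappa$. It also rules out $(A_5'',D_4)$, since $3$ is an exponent of $A_5$ and $2$ is not an exponent of $D_4$.

Apart from the pairs of 3.4, only $(E_6,D_4)$ in $\mathbf E_8$ is left. There two first entries are zero. So one of the $r-2$ pairs is $(0,q)$ with $q\le5<\kappa$, a contradiction. $\square$

The Main Theorem follows from Haiman's theorem together with 1.2, 3.2–3.4, 4.1, 4.3 and 4.4.

## 5 The conjecture of Kumar and Thomsen

Kumar and Thomsen [KT03] attach to $\mathbf e$ a subgroup of finite index in $\operatorname{Aut}\mathfrak g$; for $\mathfrak{sl}_n$ it is the whole group. Let $\mathcal O_{\mathbf e}$ be the orbit of $\mathbf e$ under this subgroup. Let $\mathfrak D_{\mathbf e}$ be the coordinate ring of the scheme $\overline{\mathcal O}_{\mathbf e}\cap(\mathfrak h\times\mathfrak h)$. Their proposed generalization of the $n!$ theorem asserts that $\mathfrak D_{\mathbf e}$ is Gorenstein and affords the regular representation.

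**5.1 Theorem.** *Let $\mathbf e$ be the principal pair in $\mathfrak{sl}_n$ attached to a Young diagram with at least three distinct row lengths. Then $\mathfrak D_{\mathbf e}$ is not Gorenstein.*

*Proof.* Let $(p_i,q_i)$, $1\le i\le n$, be the cells of the diagram, with the southwest cell at $(0,0)$. Put $\theta=\prod_ix_i^{p_i}y_i^{q_i}$.

1. We show that $\theta=0$ in $\mathfrak D_{\mathbf e}$. The set $\mathcal O_{\mathbf e}$ is the union of two $G$-orbits. One contains the pair of multiplication operators on the monomial quotient of $\mathbb C[s,t]$ defined by the diagram. The other contains the transposed pair.

On the first orbit, the two matrices $X,Y$ have a common kernel of dimension at least $3$. So the minors of order $n-2$ of the $2n\times n$ matrix $\binom XY$ vanish there. On the second orbit, the minors of order $n-2$ of $(X\ \ Y)$ vanish. The product of a minor of each kind thus vanishes on $\mathcal O_{\mathbf e}$.

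On diagonal matrices, the minors of either kind include, up to sign, all monomials $\prod_{i\in I}w_i$ with $|I|=n-2$ and $w_i\in\{x_i,y_i\}$. The diagram has $n-3$ cells with $p_i+q_i\ge2$ and two cells with $p_i+q_i=1$. Hence $\theta$ is divisible by a product of two such monomials.

2. The algebra $\mathfrak D_{\mathbf e}$ is bigraded. Its subalgebras generated by $x$ and by $y$ are the rings $\mathbb C[\overline{G{\cdot}e_i}\cap\mathfrak h]$, $i=1,2$. By [DP81], these are the cohomology rings of the Springer fibres for the diagram and its transpose, with top degrees $d_1$ and $d_2$.

Suppose $\mathfrak D_{\mathbf e}$ is Gorenstein. Every non-zero bihomogeneous element then divides a generator of the socle, so the socle has bidegree $(d_1,d_2)$. The $S_n$-invariants of positive degree vanish in $\mathfrak D_{\mathbf e}$, being generated by the restrictions of the functions $\operatorname{tr}X^pY^q$. So the socle is the sign representation.

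By [KT03, Theorems 3 and 4], the tensor product of the two cohomology rings has only one equivariant graded Gorenstein quotient with the sign representation in degree $d_1+d_2$. It is $S/\operatorname{Ann}\det(x_i^{p_j}y_i^{q_j})$. In that algebra $\theta\ne0$, contrary to part 1. $\square$

The smallest instance is the diagram $(3,2,1)$ in $\mathfrak{sl}_6$.

**(5.2) Remaining problems.** We have not decided whether $\mathfrak D_{\mathbf e}$ is Gorenstein for diagrams with at most two distinct row lengths, or for the pairs of section 3. It would also be interesting to have formulas for the bigraded characters of the modules in 3.3 and 3.4, which are counterparts of the modified Macdonald polynomials of two-row shapes.
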